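\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stratified capillary-gravity water waves]{Global bifurcation of capillary-gravity stratified water waves without structural assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

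\begin{abstract}
We construct steady periodic capillary-gravity waves on stratified flows, allowing stagnation points and overhanging surfaces, for every wavelength and every coefficient of surface tension. The density gradient and Bernoulli's function need only be bounded, together with two derivatives. Taking either the surface tension or the surface current as parameter, we obtain global continua and show that the curvature stays bounded along them unless the parameter degenerates or the surface approaches itself or the bed. The continua in the surface tension are never compact, and at least one continuum in the current is non-compact or returns to a slow or reversed laminar flow. For short waves we prove that the continua do reach a self-touching wave.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two-dimensional periodic travelling waves on a stratified fluid of finite depth, moving under gravity and surface tension. The flow may contain stagnation points and the surface may overhang. We prove that such waves exist with no sign or size condition on the stratification, and we describe how the families which they form can end.

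The existence theory for stratified waves begins with Dubreil-Jacotin \cite{DJ}. Waves of large amplitude were constructed by Walsh, without and with surface tension \cite{Wa1,Wa2}, following the work of Constantin and Strauss \cite{CS} on homogeneous fluids. These papers use the streamlines as coordinate lines and therefore exclude stagnation. For a linear density distribution, stagnation points were admitted in \cite{EMM,Haz,WXZ}.

General stratifications with stagnation points were treated by Henry and B.-V. Matioc \cite{HM13}, whose paper is our starting point. Under two sign conditions on the density and Bernoulli's function, they found local curves of waves for large mass flux, with the surface tension as parameter. Under three further conditions they found local curves for fixed surface tension, provided that the waves are sufficiently short. Henry and A.-V. Matioc \cite{HM14} continued such curves globally, within the class of graphs and still under a monotonicity assumption. For homogeneous fluids, Wahl\'en and Weber \cite{WW} allow overhanging surfaces and any Lipschitz vorticity function; their global theorem starts from a laminar flow at which the kernel is assumed to be simple and the transversality condition to hold. See also \cite{ASW,dB1}. Continuation by Rabinowitz's theorem \cite{Rab} leaves open that the continuum returns to the laminar flows or that some norm of the solution blows up. Closed loops do occur in a related problem \cite{FMW}.

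We go beyond these results in three ways. First, all five conditions of \cite{HM13} are removed, and so is the restriction to short waves. No non-resonance or transversality hypothesis takes their place. Secondly, we shorten the list of global alternatives. An a priori estimate excludes blow-up of the curvature and degeneration of the conformal parametrisation, as long as the surface stays away from itself and from the bed. A parity argument excludes compact continua, with one explicit exception when the current is the parameter. To our knowledge both facts are new even for irrotational waves of finite depth. Thirdly, for short waves we determine which alternative occurs: the continuum passes through overhanging waves and reaches a wave whose surface touches itself. For long waves we do not decide between the remaining alternatives; see Remark \ref{R:open}.

Several ideas are borrowed. The conformal flattening and the parametrisation of laminar flows by their surface velocity follow \cite{CV,WW}. Symmetry has been used to exclude Rabinowitz's second alternative in other problems, for instance by Rybicki \cite{Ryb}. The a priori estimate uses the exponential integrability argument of Brezis and Merle \cite{BM}. Short waves are compared with Crapper's explicit solutions \cite{Cra}, as was done for homogeneous fluids in \cite{AAW,dB2,CEG}. The non-degeneracy of Crapper's waves is due to Okamoto and Sh\=oji \cite{OS}; we include a short proof.

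In Section \ref{S:model} we state the problem. Section \ref{S:lam} deals with the laminar flows and their dispersion relation. In Section \ref{S:non} we recast the problem as a fixed point equation, establish the a priori estimate, and prove the main results, Theorems \ref{MT1}, \ref{MT2} and \ref{MT3}.

\section{The mathematical model}\label{S:model}

We work in a frame moving with the wave. Let $k>0$ and $L:=2\pi/k$. The free surface $\Gamma$ is a simple $L$-periodic curve in $\{y>-1\}$, oriented from left to right, with angle of inclination $\theta$ and curvature $\kappa=d\theta/ds$. The fluid occupies the region $\Omega$ between $\Gamma$ and the bed $y=-1$. If $\rho$ is the density and $(u-c,v)$ the relative velocity, the pseudo-streamfunction is defined by $\psi_y=\sqrt\rho\,(u-c)$ and $\psi_x=-\sqrt\rho\,v$. Given the streamline density function $\ov\rho$, Bernoulli's function $\beta$ and the gravitational constant $g>0$, put
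\[
f(y,\psi):=gy\,\ov\rho\,'(-\psi)+\beta(-\psi),\qquad \rho_0:=\ov\rho(0),\qquad f_0:=f(0,0).
\]
The Long--Yih formulation, derived in \cite[Section 2]{HM13}, is
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\Delta\psi=f(y,\psi)&&\text{in }\Omega,\\
&\psi=0&&\text{on }\Gamma,\\
&\psi=\lambda&&\text{on }y=-1,\\
&\tfrac12|\nabla\psi|^2-\sigma\kappa+g\rho_0y=Q&&\text{on }\Gamma,\\
&\text{one period of $\Omega$ has area $L$.}
\end{aligned}\right.
\end{equation}
Here $\sigma>0$ is the coefficient of surface tension, $\lambda$ is the mass flux and $Q$ is the head. For $\ov\rho>0$, solutions of \eqref{P} solve the Euler equations whether or not there are stagnation points.

By a \emph{wave} we mean a classical $L$-periodic solution of \eqref{P} which is symmetric about $x=0$. Its \emph{surface current} is
\[
\tau:=\frac1L\int\p_\nu\psi\,ds,
\]
where $\nu$ is the outer normal and the integral is over one period of $\Gamma$.

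A family of waves \emph{approaches the bed} if the infimum of $y$ over all its surfaces is $-1$. It \emph{approaches self-contact} if there is $\delta>0$ such that, for every $\e>0$, one of its surfaces contains two points whose distance is at least $\delta$ along the surface and at most $\e$ in the plane. Since $\delta$ is fixed, the formation of a corner is not self-contact.

\section{Laminar flow solutions to system \eqref{P}}\label{S:lam}

Besides the Leray--Schauder degree, we shall use the following theorem.

\begin{thm}[\cite{CR}]\label{T:CR}
Let $X,Y$ be Banach spaces and let $\mathcal F$ be a $C^2$ map from a neighbourhood of $(\gamma_0,0)\in\R\times X$ to $Y$, with $\mathcal F(\gamma,0)=0$. Suppose that $\p_x\mathcal F(\gamma_0,0)$ is Fredholm of index zero, that its kernel is spanned by $x_0\ne0$, and that $\p_{\gamma x}\mathcal F(\gamma_0,0)x_0$ is not in its range. Then the zeros of $\mathcal F$ near $(\gamma_0,0)$ are the points $(\gamma,0)$ and those of a $C^1$ curve $s\mapsto(\gamma_0+O(s),\,sx_0+O(s^2))$.
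\end{thm}

Our only standing assumption is
\begin{equation}\tag{H}
\rho_0>0,\qquad \ov\rho\,',\ \beta\in BC^2(\R),
\end{equation}
where $BC^2$ consists of the $C^2$ functions which are bounded together with two derivatives. It follows from the assumptions (A1) and (A2) of \cite{HM13}. We do not require their condition (A3), which reads $\p_\psi f\geq0$, nor their conditions (A4) and (B1)--(B3).

For each $\tau\in\R$ there is exactly one laminar flow with surface current $\tau$. It has $\Gamma=\{y=0\}$ and is given by
\[
\psi_\tau''=f(y,\psi_\tau)\ \text{ on }[-1,0],\qquad \psi_\tau(0)=0,\qquad \psi_\tau'(0)=\tau .
\]
By (H), $\psi_\tau'=\tau+O(1)$, and the flux is $\psi_\tau(-1)=-\tau+O(1)$. The functions $V_\tau(y):=\p_\psi f(y,\psi_\tau(y))$ and $\p_\tau\psi_\tau$ are bounded uniformly in $\tau$.

For real $n\geq0$ let $\phi$ solve $\phi''=(n^2+V_\tau)\phi$ with $\phi(-1)=0$ and $\phi'(-1)=1$, and set
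\[
d(n,\sigma,\tau):=(\sigma n^2+g\rho_0+\tau f_0)\,\phi(0)-\tau^2\phi'(0).
\]
Whenever $\phi(0)\neq0$ we also define $N(n,\tau):=\phi'(0)/\phi(0)$ and, for $n>0$,
\[
\sigma_n(\tau):=\frac{\tau^2N(n,\tau)-g\rho_0-\tau f_0}{n^2},\qquad
\mu(n,\sigma,\tau):=\frac{d(n,\sigma,\tau)}{\phi(0)}=n^2\big(\sigma-\sigma_n(\tau)\big).
\]
We call $(n,\tau)$ \emph{coercive} if the form
\[
\mathfrak q(w):=\int_{-1}^0\big(w'^2+(n^2+V_\tau)w^2\big)\,dy
\]
is positive definite on $H^1_0(-1,0)$. In that case $\phi>0$ on $(-1,0]$ and
\begin{equation}\label{Nmin}
N(n,\tau)=\min\{\mathfrak q(w):\ w(-1)=0,\ w(0)=1\},
\end{equation}
the minimiser being $\phi/\phi(0)$. Finally, let
\[
\tau_*=\tau_*(k):=\inf\{t\geq0:\ (k,\tau)\text{ is coercive for all }\tau>t\}.
\]
Thus $\tau_*$ is either zero or the largest current at which the laminar flow, placed under a rigid lid, has a linear internal wave of wavenumber $k$. We have $\tau_*=0$ if $\p_\psi f>-\pi^2-k^2$ on $[-1,0]\times\R$. This is the case under (A3), and it is always the case for large $k$.

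\begin{lemma}\label{L:disp}
\begin{itemize}
\item[(i)] If $(k,\tau)$ is coercive, then $N(n,\tau)$ is a strictly concave function of $n^2\in[k^2,\infty)$. Moreover, $N(n,\tau)/n\to1$ as $n\to\infty$, uniformly in $\tau$.
\item[(ii)] There is $T$ such that for $|\tau|\geq T$ all $(n,\tau)$ with $n\geq0$ are coercive, $|\p_\tau N|\leq CN/n^2$, and $\sigma_n(\tau)$ decreases strictly to $0$ as $n$ runs through $(0,\infty)$.
\item[(iii)] For all $\sigma,k>0$, the function $\mu(k,\sigma,\cdot)$ is positive just to the right of $\tau_*$ and negative for large $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{Nmin}, $N$ is a minimum of affine functions of $n^2$, and different $n$ have different minimisers. The limit follows on comparing $V_\tau$ with constants in \eqref{Nmin}.

(ii) Since $\frac{d}{dy}f(y,\psi_\tau)=\p_yf+V_\tau\psi_\tau'$, we have $\tau V_\tau=\frac d{dy}f(y,\psi_\tau)+O(1)$. Hence $P(y):=\int_y^0V_\tau$ is $O(1/|\tau|)$. If $w(-1)=0$, then
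\[
\Big|\int_{-1}^0V_\tau w^2\Big|=2\Big|\int_{-1}^0Pww'\Big|\leq\frac C{|\tau|}\int_{-1}^0w'^2 .
\]
For large $|\tau|$ this gives coercivity, the bound $\mathfrak q(w)\geq n^2\int w^2$, and
\begin{equation}\label{Nas}
N(n,\tau)=n\coth n\,\big(1+O(1/|\tau|)\big)\qquad\text{uniformly in }n\geq0 .
\end{equation}
With $w=\phi/\phi(0)$ we have $\p_\tau N=\int\p_{\psi\psi}f\;\p_\tau\psi_\tau\,w^2$, so that $|\p_\tau N|\leq CN/n^2$. The numerator of $\sigma_n(\tau)$ is concave and increasing in $n^2\geq0$, is positive at $n=0$ by \eqref{Nas}, and is $O(n)$ at infinity. Its quotient by $n^2$ therefore decreases strictly to $0$.

(iii) By (ii), $\tau_*$ is finite, and \eqref{Nas} gives $\mu\to-\infty$ as $\tau\to\infty$. Testing \eqref{Nmin} with $1+y$ bounds $N(k,\tau)$ from above for $\tau>\tau_*$. If $\tau_*=0$, it follows that $\liminf_{\tau\searrow0}\mu\geq\sigma k^2+g\rho_0>0$. If $\tau_*>0$, then at $\tau_*$ the first Dirichlet eigenvalue of $\mathfrak q$ vanishes, so that $\phi(0)=0>\phi'(0)$. Thus $N\to-\infty$ and $\mu\to+\infty$ as $\tau\searrow\tau_*$.
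\end{proof}

\section{Non-laminar solutions}\label{S:non}

\subsection{The functional analytic setting}
We represent $\Omega$ as the conformal image of the strip $S_h:=\{\zeta=p+iq:\ -h<q<0\}$, whose width $h$ is unknown. Functions on $\ov S_h$ are identified with functions of $(p,t)\in\R\times[-1,0]$ through $q=ht$. The mean over one period in $p$ is denoted by $\av{\cdot}$.

Let $\X$ be the Banach space of triples $U=(\theta,\chi,\log h)$, where $\theta\in H^1(\R/L\Z)$ is odd, $\chi$ is continuous on $\R\times[-1,0]$, even and $L$-periodic in $p$, and $h>0$. Writing $\theta=\sum_{m\geq1}\theta_m\sin(mkp)$, define
\begin{equation}\label{W}
W(\zeta):=-\sum_{m\geq1}\theta_m\frac{\cos(mk(\zeta+ih))}{\sinh(mkh)},\qquad
Z(\zeta):=-i+\int_{-ih}^\zeta\frac{e^{W}}{\av{e^W}}\,d\zeta' .
\end{equation}
Then $\operatorname{Im}W=\theta$ on $q=0$ and $\operatorname{Im}W=0$ on $q=-h$. The number $\av{e^W}$ does not depend on $q$ and is positive. Hence $Z(\zeta+L)=Z(\zeta)+L$, and $Z$ maps $q=-h$ onto the bed. We write $Z=X+iY$ and $J:=|Z'|>0$.

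Given $\tau$, put $\varphi:=\psi_\tau(t)+\chi$ and let $\Phi$ solve
\begin{equation}\label{Phi}
\Delta\Phi=J^2f(Y,\varphi)\text{ in }S_h,\quad \Phi|_{q=0}=0,\quad \Phi|_{q=-h}=\text{const},\quad\av{\Phi_q(\cdot,0)}=\tau .
\end{equation}
This is an initial value problem for $\av\Phi$ and a Dirichlet problem for $\Phi-\av\Phi$, so it is uniquely solvable. Define
\[
\cK(\sigma,\tau,U):=\Big(\frac1\sigma\p_p^{-1}\Big[\frac{\Phi_q^2}{2J}+(g\rho_0Y-Q)J\Big]_{q=0},\ \ \Phi-\psi_\tau(t),\ \ -\log\int_{-1}^0\av{J^2}\,dt\Big),
\]
where $Q$ is the constant for which the bracket has mean zero, and $\p_p^{-1}$ is the odd primitive. Let $\cO\subset\X$ be the open set on which $p\mapsto Z(p)$ is injective on $\R$ and $Y(\cdot,0)>-1$.

\begin{lemma}\label{L:fix}
The map $\cK$ is of class $C^2$ in $(1/\sigma,\tau,U)\in[0,\infty)\times\R\times\X$ and sends bounded sets to relatively compact sets. For $\sigma<\infty$ its fixed points in $\cO$ are the waves with surface current $\tau$. The point $U=0$ is the laminar flow, and it is the only fixed point with $\theta=0$.
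\end{lemma}

\begin{proof}
The factors multiplying $\theta_m$ in \eqref{W} are holomorphic in $h$, and are bounded uniformly in $m,p,t$ when $\operatorname{Re}h\geq c>0$. Also, $\theta\mapsto(\theta_m)\in\ell^1$ is compact. Hence $W$, $J$ and $Y$ depend smoothly and compactly on $(\theta,\log h)$ in the supremum norm. By $L^r$ theory \cite[Chapter 9]{GT}, the solution operator of \eqref{Phi} maps bounded functions into $C^{3/2}$, and it depends smoothly on $h$. Together with (H) this proves the first assertion.

At a fixed point we have $\varphi=\Phi$ and
\begin{equation}\label{Bern}
\sigma\theta_p=\frac{\varphi_q^2}{2J}+(g\rho_0Y-Q)J\quad\text{on }q=0,\qquad\int_{-h}^0\av{J^2}\,dq=1 .
\end{equation}
Since $H^1\subset C^{1/2}$, we obtain $\theta\in C^{3/2}$ and then $Z,\varphi\in C^{5/2}$. If $U\in\cO$, the argument principle shows that $Z$ maps $S_h$ bijectively onto the region $\Omega$ between the bed and $\Gamma=Z(\R)$. As $\kappa=\theta_p/J$, the function $\psi=\varphi\circ Z^{-1}$ solves \eqref{P} and has surface current $\tau$. Conversely, every wave has a conformal parametrisation of this kind \cite[Appendix A]{CV}.

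If $\theta=0$, then $h=1$, $Z=\zeta$, and \eqref{Bern} gives $\varphi_q(\cdot,0)=\tau$. So $\chi$ has zero Cauchy data on $q=0$ and satisfies $|\Delta\chi|\leq C|\chi|$. By unique continuation, $\chi=0$.
\end{proof}

For $j\geq1$ let $\X_j\subset\X$ be the subspace of $L/j$-periodic elements. It is invariant under $\cK$.

\subsection{The linearisation at a laminar flow}
Put $\cK':=\p_U\cK(\sigma,\tau,0)$. This operator commutes with the projections onto the Fourier modes
\[
E_0:=\{(0,\chi(t),\log h)\},\qquad E_m:=\{(a\sin(mkp),\chi(t)\cos(mkp),0)\},\quad m\geq1 .
\]
Let $\nu_m$ be the total algebraic multiplicity of the real eigenvalues of $\cK'|_{E_m}$ which exceed $1$. By compactness, $\nu_m=0$ for large $m$.

\begin{lemma}\label{L:lin}
The operator $I-\cK'$ is always invertible on $E_0$. For $m\geq1$ and $n=mk$, it is invertible on $E_m$ if and only if $d(n,\sigma,\tau)\neq0$; otherwise its kernel in $E_m$ is one-dimensional. If $\phi(0)\neq0$, eliminating the second component reduces $(I-\cK')|_{E_m}$ to multiplication by $\mu(n,\sigma,\tau)/(\sigma n^2)$.
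\end{lemma}

\begin{proof}
The third component of $\cK'$ vanishes. An element of the kernel in $E_0$ therefore has $\log h=0$, and then $\chi''=V_\tau\chi$ with $\chi(0)=\chi'(0)=0$. So $\chi=0$.

Now take the direction $(-an\sin(np),\chi\cos(np),0)$, and let $R(q):=\sinh(n(q+1))/\sinh n$. The variations of $Y$ and $J$ are $aR\cos(np)$ and $aR'\cos(np)$. The second component of $I-\cK'$ vanishes precisely when
\[
\chi''-n^2\chi=V_\tau\chi+aR\,\p_yf+2aR'f,\qquad\chi(-1)=\chi(0)=0 .
\]
For $w:=\chi-a\psi_\tau'R$ this reads $w''=(n^2+V_\tau)w$, $w(-1)=0$, $w(0)=-a\tau$. Since $Q=\tau^2/2$ at the laminar flow, the first component is then $-\sin(np)/(\sigma n)$ times
\[
a\sigma n^2+\tau\chi'(0)-a\tau^2R'(0)+ag\rho_0=a(\sigma n^2+g\rho_0+\tau f_0)+\tau w'(0).
\]
Writing $w=c\phi$, we find that the kernel is described by
\[
c\,\phi(0)+a\tau=0,\qquad c\,\tau\phi'(0)+a(\sigma n^2+g\rho_0+\tau f_0)=0 .
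\]
The matrix of this system is non-zero and has determinant $d$. If $\phi(0)\neq0$, we may eliminate $c$, and the left side of the second equation becomes $a\mu$.
\end{proof}

Two consequences hold on any connected set of parameters where $\phi(0)\neq0$. The sign $(-1)^{\nu_m}$ is a fixed multiple of the sign of $\mu(mk,\sigma,\tau)$. Also, at a simple kernel, the transversality condition of Theorem \ref{T:CR} says that the derivative of $\mu$ with respect to the parameter is non-zero.

From now on one of $\sigma,\tau$ is fixed. The other is denoted by $\gamma$ and ranges over $\mathcal I=(0,\infty)$ or $\mathcal I=\R$, respectively. We say that mode $m$ is \emph{singular} at $\gamma$ if $d(mk,\sigma,\tau)=0$, and we let $D$ be the set of $\gamma$ at which some mode is singular. By Lemma \ref{L:disp}(i), only finitely many modes are singular on any compact subset of $\mathcal I$, so $D$ is closed. Put
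\[
\cS:=\{(\gamma,U)\in\mathcal I\times\cO:\ U=\cK(\sigma,\tau,U),\ U\neq0\}\cup(D\times\{0\}).
\]
By the implicit function theorem, $\cS$ is closed in $\mathcal I\times\cO$, and so it is locally compact. A \emph{bifurcation point} is a $\gamma$ such that $(\gamma,0)$ is a limit of non-laminar waves in $\cS$. For $\gamma\notin D$, the Leray--Schauder index of $0$ in $\X_j$ is
\begin{equation}\label{index}
\iota_j(\gamma)=(-1)^{\nu_0+\nu_j+\nu_{2j}+\nu_{3j}+\cdots},
\end{equation}
and the parity of $\nu_0$ does not depend on $\gamma$.

The next lemma separates the first mode from all the others, so that resonances do not matter. Let $\cA$ be a compact, relatively open subset of $\cS$, and let $A:=\{\gamma:(\gamma,0)\in\cA\}$. For small $\e>0$, the closed $\e$-neighbourhood of $A$ is a finite union of disjoint intervals $[\gamma_i^-,\gamma_i^+]$ which meets $D$ exactly in $A$.

\begin{lemma}\label{L:par}
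The integer $\sum_i\big(\nu_1(\gamma_i^+)-\nu_1(\gamma_i^-)\big)$ is even.
\end{lemma}

\begin{proof}
Fix $j$. For $\gamma$ outside the open intervals $(\gamma_i^-,\gamma_i^+)$, the slice of $\cA$ in $\X_j$ is a compact and open subset of the fixed point set, and it does not contain $0$. By homotopy invariance its index $\delta_j(\gamma)$ is locally constant, and it vanishes near the ends of $\mathcal I$. Over $[\gamma_i^-,\gamma_i^+]$, the union of $\cA$ with the laminar flows is compact and open in the fixed point set. Hence $\delta_j+\iota_j$ has the same value at $\gamma_i^-$ and $\gamma_i^+$. Summing over $i$ gives
\[
\sum_i\big(\iota_j(\gamma_i^+)-\iota_j(\gamma_i^-)\big)=0\qquad\text{for every }j\geq1 .
\]
Let $c_m:=\sum_i(\nu_m(\gamma_i^+)-\nu_m(\gamma_i^-))$. Since $(-1)^\nu\equiv1+2\nu\pmod4$, formula \eqref{index} shows that $c_j+c_{2j}+c_{3j}+\cdots$ is even for every $j$. As $c_m=0$ for large $m$, downward induction shows that every $c_m$ is even.
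\end{proof}

\subsection{A priori estimates}

\begin{prop}\label{P:comp}
Let $U_\ell\in\cO$ be a sequence of waves with $\inf\sigma_\ell>0$ and with $(\tau_\ell)$ or $(\lambda_\ell)$ bounded. If the sequence approaches neither the bed nor self-contact, then its curvatures are uniformly bounded, and a subsequence of $(1/\sigma_\ell,\tau_\ell,U_\ell)$ converges in $[0,\infty)\times\R\times\cO$.
\end{prop}

\begin{proof}
Constants are independent of $\ell$. We usually omit this index, and we pass to subsequences freely. Let $Y(\cdot,0)+1\geq c>0$.

\emph{Step 1: the geometry.} We have $h=\av{Y(\cdot,0)}+1\geq c$. Also $\av{J^2}\geq|\av{Z'}|^2=1$, so \eqref{Bern} gives $h\leq1$. For $p_0\in\R$ and small $\varrho$, let $l(\varrho)$ be the length of the image of the half circle $\{|\zeta-p_0|=\varrho\}\cap S_h$. By the Cauchy--Schwarz inequality and \eqref{Bern},
\[
\int_r^{\sqrt r}l(\varrho)^2\,\frac{d\varrho}\varrho\leq\pi L .
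\]
Hence $|Z(p_0+\varrho)-Z(p_0-\varrho)|^2\leq2\pi L/\log(1/r)$ for some $\varrho\in(r,\sqrt r)$. Since self-contact is not approached,
\begin{equation}\label{equi}
\int_{p_0-r}^{p_0+r}J(p,0)\,dp\to0\quad\text{as }r\to0,\text{ uniformly in }p_0\text{ and }\ell .
\end{equation}
In particular the length of one period of $\Gamma$ is bounded. So is the height of $\Gamma$, and therefore $|f|\leq C$ in $\Omega$.

\emph{Step 2: the head.} Integrating $\av\varphi''=\av{J^2f}$ twice gives $|\lambda+h\tau|\leq C$. Thus both $\lambda$ and $\tau$ are bounded. The maximum principle bounds $\psi$, boundary estimates bound $\nabla\psi$ on the bed, and Green's formula then bounds $\int|\nabla\psi|^2$ over one period of $\Omega$.

Multiply the fourth equation of \eqref{P} by $dx=\cos\theta\,ds$ and integrate over one period of $\Gamma$. The curvature term is an exact derivative, and $\int y\,dx=0$ by the area constraint. Using $\operatorname{div}\big(\psi_y\nabla\psi-\frac12|\nabla\psi|^2(0,1)\big)=f\psi_y$, we obtain
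\[
QL=\frac12\int_\Gamma|\nabla\psi|^2\,dx=\frac12\int_{y=-1}\psi_y^2\,dx+\iint_\Omega f\psi_y\,dx\,dy,
\]
all integrals being over one period. So $Q$ is bounded, and \eqref{Bern} takes the form
\begin{equation}\label{ab}
\theta_p=a-b,\qquad a:=\frac{\varphi_q^2}{2\sigma J}\geq0,\qquad|b|\leq\frac C\sigma J,\qquad\int_0^La=\int_0^Lb\leq\frac C\sigma .
\end{equation}

\emph{Step 3: the upper bound for $J$.} For an $L$-periodic measure $\omega$ put
\[
\cP\omega(\zeta):=\frac1\pi\int_{\R/L\Z}\log\frac1{|1-e^{-ik(\zeta-p')}|}\,d\omega(p'),\qquad\zeta\in\ov S_h .
\]
The kernel is bounded below, and it equals $\log(1/|\zeta-p'|)+O(1)$ for $|p-p'|\leq L/2$. In \eqref{W} we have $\cosh(n(q+h))/\sinh(nh)=e^{nq}+O(e^{-nh})$, and the $\theta_m$ are bounded by \eqref{ab}. Hence $\operatorname{Re}W=-\cP\theta_p+O(1)$. In particular $W$ is bounded on the bed, and so
\begin{equation}\label{logJ}
\log J=\cP b-\cP a+O(1)\qquad\text{in }\ov S_h .
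\end{equation}

As in \cite{BM}, we use Jensen's inequality. Let $\omega\geq0$ have bounded mass per period, let $I=(p_0-2\delta,p_0+2\delta)$ be a short interval, and suppose that $0<\omega(I)\leq\pi\alpha$. Then
\begin{equation}\label{Jen}
e^{\cP\omega(\zeta)}\leq C_\delta\int_I|\zeta-p'|^{-\alpha}\,\frac{d\omega(p')}{\omega(I)}\qquad\text{for }|\zeta-p_0|\leq\delta .
\end{equation}
(If $\omega(I)=0$, the left side is simply bounded.) For $\alpha<1$ this bounds $e^{\cP\omega}$ in $L^1(p_0-\delta,p_0+\delta)$. For $\alpha<2$ it bounds the integral of $e^{\cP\omega}$ over the half disc of radius $r\leq\delta$ about $p_0$ by $Cr^{2-\alpha}$.

By \eqref{equi} we may apply \eqref{Jen} to $\omega=2|b|\,dp$ with $\alpha=1/2$ and a uniform $\delta$. Since $\cP a\geq-C$, it follows that $J(\cdot,0)$ is bounded in $L^2$. Then so is $b$, and hence $\cP b$ is bounded. Consequently
\begin{equation}\label{upper}
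J\leq C,\qquad|b|\leq C,\qquad 1/J=e^{\cP a+O(1)} .
\end{equation}
By \eqref{Phi}, $\varphi$ is now bounded in $C^{3/2}$. We may assume that $h_\ell$ converges, that $\varphi_\ell\to\varphi_\infty$ in $C^1$, and that $a_\ell\,dp$ converges weakly to a measure $\omega$.

\emph{Step 4: every atom of $\omega$ has mass less than $\pi$.} Let $\mathfrak m:=\omega(\{p_0\})>0$. By \eqref{ab} we may assume that $\sigma_\ell$ is bounded. The map $Z$ is univalent in the disc of radius $c/2$ about $p_0-ic/2$, and $J\geq1/C$ at the centre by \eqref{upper}. Koebe's distortion theorem \cite[Section 1.3]{Pom} states that $|F'(z)|\geq|F'(0)|(1-|z|)/(1+|z|)^3$ for $F$ univalent in the unit disc. It gives $J(p_0-is)\geq s/C$ for small $s>0$. Letting $\ell\to\infty$ in \eqref{upper}, we find
\[
\frac{\mathfrak m}\pi\log\frac1s-C\leq\cP\omega(p_0-is)\leq\log\frac1s+C .
\]
Thus $\mathfrak m\leq\pi$. Suppose that $\mathfrak m=\pi$. There are two cases.

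If $\p_q\varphi_\infty(p_0,0)\neq0$, then $1/J\leq Ca$ near $p_0$, so $e^{\cP a_\ell}$ is bounded in $L^1$ on an interval about $p_0$. But the kernel of $\cP$ is lower semicontinuous, and therefore
\[
\liminf_\ell e^{\cP a_\ell(p)}\geq e^{\cP\omega(p)}\geq\frac1{C|p-p_0|}.
\]
This contradicts Fatou's lemma.

If $\p_q\varphi_\infty(p_0,0)=0$, we use the balance of forces near $p_0$. The function $H:=(\varphi_p-i\varphi_q)^2/Z'$ satisfies
\[
|\p_{\bar\zeta}H|=|\nabla\varphi|\,J\,|f|\leq C\ \text{ in }S_h,\qquad H=-2\sigma(\theta_p+b)e^{-i\theta}\ \text{ on }q=0 .
\]
On the half disc of radius $2r$ about $p_0$ we have $|\nabla\varphi_\ell|^2\leq Cr$ for large $\ell$, because $\nabla\varphi_\infty$ is of class $C^{1/2}$ and vanishes at $p_0$. By \eqref{Jen} with $\alpha=3/2$, the integral of $1/J$ over this half disc is at most $Cr^{1/2}$. So there is $\varrho=\varrho_\ell\in(r,2r)$ such that $\int|d\zeta|/J\leq Cr^{-1/2}$ over the half circle of radius $\varrho$. There $\int|H|\,|d\zeta|\leq Cr^{1/2}$. Green's formula on the half disc of radius $\varrho$ now yields
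\[
\big|e^{-i\theta(p_0+\varrho)}-e^{-i\theta(p_0-\varrho)}\big|\leq Cr^{1/2}\qquad\text{for large }\ell .
\]
On the other hand, $\theta(p_0+\varrho)-\theta(p_0-\varrho)=\int_{p_0-\varrho}^{p_0+\varrho}(a-b)$ tends to $\pi$ when first $\ell\to\infty$ and then $r\to0$. So the left side tends to $2$, a contradiction.

\emph{Step 5: conclusion.} By Step 4 and a finite covering, there is $s>1$ such that \eqref{Jen} applies near every point to $s\,a_\ell\,dp$ with some $\alpha<1$. Thus $1/J(\cdot,0)$, and with it $a$, is bounded in $L^s$. Hence $\cP a$ is bounded and $J\geq1/C$. Therefore $\theta_p$ and $\kappa=\theta_p/J$ are bounded. The sequence $U_\ell$ is bounded in $\X$, and Lemma \ref{L:fix} gives a convergent subsequence. Since $J\geq1/C$ and neither the bed nor self-contact is approached, the limit lies in $\cO$.
\end{proof}

\subsection{Main existence results}
We first take the surface tension as parameter. For $\tau\neq0$, Lemma \ref{L:lin} shows that the first mode is singular at some $\sigma>0$ only if $\sigma_k(\tau)$ is defined and positive. This necessary condition is the only one that we need.

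\begin{thm}\label{MT1}
Assume {\rm(H)}. Fix $k>0$ and $\tau\neq0$ such that $\sigma_k(\tau)$ is defined and positive. Let $\cC$ be the connected component of $\cS\subset(0,\infty)\times\cO$ which contains $(\sigma_k(\tau),0)$.
\begin{itemize}
\item[(i)] The non-laminar waves are dense in $\cC$, and one of the following holds:
\begin{itemize}
\item[(a)] $\inf_\cC\sigma=0$ or $\sup_\cC\sigma=\infty$;
\item[(b)] $\cC$ approaches the bed;
\item[(c)] $\cC$ approaches self-contact.
\end{itemize}
\item[(ii)] If $\inf\p_\psi f>-\pi^2-k^2$ on $[-1,0]\times\R$, then {\rm(a)} may be replaced by $\inf_\cC\sigma=0$.
\item[(iii)] If no mode $m\geq2$ is singular at $\sigma_k(\tau)$, then near $(\sigma_k(\tau),0)$ the set $\cC$ is a $C^1$ curve of waves with surfaces $y=s\cos(kx)+O(s^2)$. For $|\tau|\geq T$ this holds for every $k>0$, and $\sigma_{mk}(\tau)$ decreases strictly to $0$ as $m\to\infty$.
\item[(iv)] The same conclusions hold with the flux $\lambda=\psi_\tau(-1)$ fixed instead of $\tau$, provided that $\psi_\tau$ is the only laminar flow with this flux and $\p_\tau\psi_\tau(-1)\neq0$. These two conditions hold whenever $|\lambda|$ is large, and for every $\lambda$ if $\p_\psi f\geq0$.
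\end{itemize}
\end{thm}

Parts (iii) and (iv) contain the first main theorem of \cite{HM13}, without (A3) and (A4) and for both signs of $\lambda$. We next fix the surface tension. The substitution $\psi\mapsto-\psi$ preserves (H), so it suffices to consider positive currents.

\begin{thm}\label{MT2}
Assume {\rm(H)}, and let $\sigma>0$ and $k>0$ be arbitrary. The set
\[
B:=\{\tau>\tau_*:\ \mu(k,\sigma,\tau)=0\}
\]
is compact and contains a bifurcation point. Moreover, there is $\tau_0\in B$ such that the connected component $\cC$ of $\cS\subset\R\times\cO$ containing $(\tau_0,0)$ has one of the following properties:
\begin{itemize}
\item[(a)] $\tau$ is unbounded on $\cC$;
\item[(b)] $\cC$ approaches the bed;
\item[(c)] $\cC$ approaches self-contact;
\item[(d)] $\cC$ contains a laminar flow with $\tau\leq\tau_*$.
\end{itemize}
\end{thm}

\begin{rem}
(1) If $\tau_*=0$, then (d) requires the surface current to vanish or be reversed. Suppose that $f(y,0)=0$ and $\p_\psi f\geq0$ for all $y\geq-1$, as for irrotational flow. Then (d) is impossible. Indeed, by Hopf's lemma a wave with $\tau=0$ has $\lambda=0$ and $\psi\equiv0$. Comparing $\sigma\kappa=g\rho_0y-Q$ at the highest and lowest points of $\Gamma$ shows that $\Gamma$ is flat. But $0\notin D$, so $\tau>0$ on $\cC$.

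(2) For degenerate $f$ the set $D$ might contain intervals. For $\tau\neq0$ the equation $d(mk,\sigma,\tau)=0$ has at most one root $\sigma$, and every interval contains a rational $\tau$. So this can happen for at most countably many $\sigma$. For all other $\sigma$ the non-laminar waves are dense in $\cC$, because each non-empty open subset of $\cC$ contains a non-degenerate continuum. If $\ov\rho$ and $\beta$ are real-analytic, then $D$ is discrete for every $\sigma$.

(3) Boundedness in (H) cannot be replaced by linear growth. For $f=-c\psi$ with $\pi^2/4\leq c-k^2<\pi^2$ we have $N(k,\tau)\leq0$, and the first mode is not singular for any $\sigma$ or $\tau$.
\end{rem}

Our last result concerns short waves. Part (i) contains the second main theorem of \cite{HM13}, without (A3), (A4) and (B1)--(B3). Part (ii) shows how the branches end.

\begin{thm}\label{MT3}
Assume {\rm(H)} and fix $\sigma>0$. There is $k_0$ such that the following holds for all $k\geq k_0$.
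\begin{itemize}
\item[(i)] Each mode $m\geq1$ is singular at exactly one $\tau_m>0$, and $\psi_{\tau_m}(-1)\to-\infty$ as $m\to\infty$. Near $(\tau_m,0)$ the set $\cS$ is a $C^1$ curve of waves with surfaces $y=s\cos(mkx)+O(s^2)$.
\item[(ii)] The component $\cC$ containing $(\tau_1,0)$ contains no other laminar flow. On it, $\frac12<\tau^2/(\sigma k)<\frac32$ and the surface lies above $y=-\frac12$. It contains overhanging waves, and its closure contains a solution whose surface is a regular $C^2$ curve which touches itself.
\end{itemize}
For fixed $\tau\neq0$ and large $k$, assertion {\rm(ii)} also holds for the continuum of Theorem {\rm\ref{MT1}}.
\end{thm}

In the proofs we use the standard fact that a compact component of a locally compact metric space has arbitrarily small neighbourhoods which are both compact and open.

\begin{proof}[Proof of Theorem \ref{MT1}]
(i) The parity of $\nu_1$ changes at $\sigma_k(\tau)$ and nowhere else. By Lemma \ref{L:par}, no compact open subset of $\cS$ contains $(\sigma_k(\tau),0)$. Hence $\cC$ is not compact, and Proposition \ref{P:comp} gives (a), (b) or (c). Each mode is singular for at most one $\sigma$, so $D$ is discrete. As $\cC$ is connected and is not a point, its non-laminar waves are dense.

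(ii) Suppose that (b) and (c) fail and that $\sigma_\ell\to\infty$ along $\cC$. By Proposition \ref{P:comp} we may assume that $U_\ell$ converges to a fixed point $U$ for $1/\sigma=0$. It has $\theta=0$, $h=1$ and $\Delta\varphi=f(q,\varphi)$. The function $v=\varphi_p$ has mean zero in $p$, vanishes on the boundary, and solves $\Delta v=\p_\psi f\,v$. Since $\int|\nabla v|^2\geq(\pi^2+k^2)\int v^2$, we get $v=0$, and so $U=0$. The same inequality shows that $I-\cK'$ is invertible at $1/\sigma=0$. Hence for large $\ell$ we have $U_\ell=0$ and $\sigma_\ell\notin D$, contrary to the definition of $\cS$.

(iii) Since $\p_\sigma\mu=k^2\neq0$, this follows from Theorem \ref{T:CR} and Lemmas \ref{L:lin} and \ref{L:disp}(ii).

(iv) Replace the last two conditions in \eqref{Phi} by $\Phi|_{q=-h}=\lambda$. In the linearisation only $E_0$ is affected. There $I-\cK'$ is invertible if and only if $w''=V_\tau w$ has no non-zero solution vanishing at $-1$ and $0$, that is, if and only if $\p_\tau\psi_\tau(-1)\neq0$. Proposition \ref{P:comp} covers bounded flux, so the arguments above apply unchanged. If $(0,\tau)$ is coercive, then $\p_\tau\psi_\tau(-1)<0$. This is so for $|\tau|\geq T$, and for all $\tau$ if $\p_\psi f\geq0$. As $\psi_\tau(-1)=-\tau+O(1)$, the last assertion follows.
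\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Write $\mu(\tau):=\mu(k,\sigma,\tau)$. By Lemma \ref{L:disp}(iii), $B$ is compact and non-empty. On $(\tau_*,\infty)\setminus B$, the sign $(-1)^{\nu_1}$ is a fixed multiple of the sign of $\mu$.

Suppose that every component of $\cS$ meeting $B\times\{0\}$ is compact and contains no laminar flow with $\tau\leq\tau_*$. Each of them then lies in a compact open subset of $\cS$ containing no such flow. Finitely many of these sets cover $B\times\{0\}$; let $\cA$ be their union. For small $\e$, the intervals in Lemma \ref{L:par} lie in $(\tau_*,\infty)$ and cover $B$. The function $\mu$ is positive to the left of them, negative to the right, and has no zero in the gaps. So the sum in Lemma \ref{L:par} is odd, which is impossible. Hence some component satisfies (d) or is not compact. In the latter case Proposition \ref{P:comp} gives (a), (b) or (c).

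It remains to find a bifurcation point in $B$, even when $D$ contains intervals. Put
\[
t_2:=\inf\{\tau>\tau_*:\mu(\tau)<0\},\qquad t_1:=\sup\{\tau\in(\tau_*,t_2):\mu(\tau)>0\}.
\]
Then $[t_1,t_2]\subset B$. Suppose that this interval contains no bifurcation point. Choose $\tau^-<t_1$ and $\tau^+>t_2$ with $\mu(\tau^-)>0>\mu(\tau^+)$, so close to $t_1$ and $t_2$ that $[\tau^-,\tau^+]$ contains none either. Then $0$ is an isolated fixed point, uniformly on this interval, and $\iota_j(\tau^-)=\iota_j(\tau^+)$ for all $j$.

By Lemma \ref{L:disp}(i), $\mu(n,\sigma,\tau)$ is strictly convex in $n^2\geq k^2$. So at $t_1$ and at $t_2$ at most one mode other than the first is singular. We may therefore assume that at each of $\tau^\pm$ at most one mode $m$ is singular, and then $m\geq2$. If there is such a mode, \eqref{index} still holds for $j\nmid m$. For $j\mid m$, the map $\cK$ preserves $\X_m$ and $I-\cK'$ is invertible on the invariant complement of $\X_m$ in $\X_j$. A linear homotopy to the product map gives
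\[
\iota_j=\iota_m\prod_{j\mid l,\ m\nmid l}(-1)^{\nu_l}.
\]
Moreover $\iota_m=\pm1$, because translation by $L/(2m)$ makes the Lyapunov--Schmidt reduction to the one-dimensional kernel an odd function. Thus \eqref{index} holds for all $j$ once $\nu_m$ is suitably redefined, and $\nu_1$ is not altered by this. Downward induction now gives $\nu_1(\tau^-)\equiv\nu_1(\tau^+)\pmod2$, contradicting the change of sign of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
(i) For large $k$, all $(n,\tau)$ with $n\geq k$ are coercive, and $N=n(1+o(1))$ uniformly. Hence each positive zero of $\mu(n,\sigma,\cdot)$ satisfies $\tau^2=\sigma n(1+o(1))$, and in particular $\tau\geq T$. At such a zero, Lemma \ref{L:disp}(ii) gives
\[
\p_\tau\mu=f_0-2\tau N-\tau^2\p_\tau N=-2\tau N(1+o(1))<0 .
\]
So the zero, which exists by Lemma \ref{L:disp}(iii), is unique and transversal. The kernel is simple because $\sigma_n(\tau)$ is strictly decreasing in $n$. Theorem \ref{T:CR} applies.

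(ii) We treat both continua together. Put $r:=\tau^2/(\sigma k)$ and $\vartheta(p):=\theta(p/k)$, and let $\|\cdot\|$ be the norm of $H^1(\R/2\pi\Z)$. In both cases $|\tau|$ is bounded away from zero when $r\geq1/2$, and by Lemma \ref{L:disp}(i)
\begin{equation}\label{rm}
\text{mode $m$ is singular only if }r=m(1+o(1))\text{ as }k\to\infty,\text{ uniformly in }m .
\end{equation}

\emph{Step 1: the limit equation.} Let $|D|$ be the Fourier multiplier with symbol $|m|$. For odd $\vartheta$, let $u$ be the even function of mean zero with $|D|u=-\vartheta'$, and put
\[
\cK_\infty(r,\vartheta):=\frac r2\,\p_p^{-1}\Big(e^{-u}-\frac{\av{e^{-u}}}{\av{e^u}}\,e^u\Big).
\]
This map is smooth and compact. We claim that waves with $r\in[\frac12,\frac32]$, $h\geq\frac12$ and $\|\vartheta\|$ bounded satisfy, uniformly as $k\to\infty$,
\begin{equation}\label{lim}
h\to1,\qquad Y(\cdot,0)\to0,\qquad\|\vartheta-\cK_\infty(r,\vartheta)\|\leq Ck^{-1/2}\|\vartheta\| .
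\end{equation}

Indeed, \eqref{W} gives $|Z'-1|\leq C\|\vartheta\|e^{kq}$. Hence $|Y-(q+h-1)|\leq C\|\vartheta\|/k$, and $h=1+O(1/k)$ by \eqref{Bern}. Let $\sharp$ denote subtraction of the mean in $p$, and put $F:=J^2f(Y,\varphi)$. Comparing $F$ with $f(q+h-1,\av\varphi)$, we get
\[
\|F^\sharp\|_\infty\leq C\big(\|\vartheta\|+\|\varphi^\sharp\|_\infty\big).
\]
The function $\varphi^\sharp$ solves $\Delta\varphi^\sharp=F^\sharp$ with zero boundary values, so $\|\varphi^\sharp\|_{C^{3/2}}\leq C\|F^\sharp\|_\infty$ with $C$ independent of the period. As $\varphi^\sharp$ and $\varphi_q^\sharp$ have mean zero over intervals of length $2\pi/k$, both are $O(k^{-1/2}\|F^\sharp\|_\infty)$. It follows that $\varphi_q(\cdot,0)=\tau+O(k^{-1/2}\|\vartheta\|)$. Finally, $\log J(p/k,0)=u(p)+O(e^{-k/2}\|\vartheta\|)$. So \eqref{Bern} becomes
\[
\vartheta'=\tfrac r2e^{-u}-c\,e^u+O(k^{-1/2}\|\vartheta\|)
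\]
with a constant $c$. Taking means determines $c$ up to the same error, and \eqref{lim} follows.

\emph{Step 2: Crapper's waves.} The function $u+i\vartheta$ extends holomorphically to the lower half plane and vanishes at $-i\infty$. Hence $\av{e^{\pm u}\cos\vartheta}=1$. Differentiating $\vartheta=\cK_\infty(r,\vartheta)$ and testing with $\cos\vartheta$ gives $\av{e^{-u}}=\av{e^u}$. So the fixed point equation is equivalent to
\begin{equation}\label{sinh}
|D|u=r\sinh u .
\end{equation}
Crapper's solutions \cite{Cra} are
\[
e^{u_A+i\vartheta_A}=\Big(\frac{1-Az}{1+Az}\Big)^2,\qquad z=e^{-ip},\qquad r_A=\frac{1-A^2}{1+A^2},\qquad|A|<1 .
\]
Indeed, with $P_A:=(1-A^2)/|1-Az|^2$ one has $|D|u_A=P_{-A}-P_A=r_A\sinh u_A$. One also has
\[
r_A\cosh u_A+r_A=P_A+P_{-A}=\frac{2(1-A^4)}{|1-A^2z^2|^2}.
\]

We claim that near each $(r_A,\vartheta_A)$ every non-zero fixed point belongs to this family. For $A=0$ this follows from Theorem \ref{T:CR}, since $I-\p_\vartheta\cK_\infty(r,0)$ has the symbol $1-r/m$. For $A\neq0$ we have $dr_A/dA\neq0$, and the linearisation of \eqref{sinh} has closed range. So it suffices to show that the linearisation is injective on even functions $v=\sum v_mz^m\in H^1$ with $v_0=0$. Put $\alpha:=A^2$ and $y_m:=(|m|+r_A)v_m$. The linearised equation reads
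\[
(1+\alpha^2)y_m-\alpha(y_{m-2}+y_{m+2})=2(1-\alpha^2)v_m,\qquad m\in\Z .
\]
The sequence $v_m=A^m$ satisfies these equations for $m\geq2$. For two solutions, $y_m\tilde y_{m+2}-y_{m+2}\tilde y_m$ is constant along each parity class, so solutions with $y_m\to0$ are proportional on each class. Hence $v_m=v_0A^m=0$ for even $m\geq0$, and $v_m=v_1A^{m-1}$ for odd $m\geq1$. Since $v_{-1}=v_1$, the equation for $m=1$ becomes $4\alpha v_1/(1+\alpha)=0$. Thus $v=0$.

\emph{Step 3: trapping the continuum.} Let $\Sigma:=\{(r_A,\vartheta_A):|A|\leq\frac12\}$; on this set $\frac35\leq r\leq1$. Let $\cN$ be a bounded open neighbourhood of $\Sigma$, so small that $\frac12<r<\frac32$ on $\ov\cN$ and that all non-zero fixed points of $\cK_\infty$ in $\ov\cN$ are Crapper's. We show that, for large $k$, all of $\cC$ satisfies $(r,\vartheta)\in\cN$ and $h>\frac12$.

By \eqref{rm} this is true at the starting point. If it fails along a sequence $k\to\infty$, then by connectedness and \eqref{lim} there are waves in $\cC$ with $(r,\vartheta)\in\p\cN$ and $h\geq\frac12$. By \eqref{lim}, a subsequence converges to a fixed point of $\cK_\infty$ on $\p\cN$. There are two possibilities.

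The limit may be $(r,0)$ with $r\neq1$. Then $I-\p_\vartheta\cK_\infty(r,0)$ is invertible, and \eqref{lim} forces $\vartheta=0$ for large $k$. These waves are laminar points of $\cS$, which contradicts \eqref{rm}.

Otherwise the limit is $(r_A,\vartheta_A)$ with $|A|>\frac12$. Then
\[
kX\Big(\frac\pi{2k},0\Big)\to\int_0^{\pi/2}e^{u_A}\cos\vartheta_A\,dp=\frac\pi2-\frac{4A}{1+A^2}\notin[0,\pi].
\]
But a simple symmetric surface cannot meet the lines $x=0$ and $x=L/2$ for $0<p<L/2$, since it would meet its mirror image there. So $0<kX<\pi$ for these $p$, again a contradiction.

The bounds in (ii) now follow from \eqref{lim}, and \eqref{rm} excludes other laminar flows. All alternatives in Theorems \ref{MT1} and \ref{MT2} except (c) are ruled out, so $\cC$ approaches self-contact. Since $\cC$ is bounded, its closure is compact by Lemma \ref{L:fix}. The closure therefore contains a fixed point whose surface is a regular $C^2$ curve which is not simple but is a limit of simple curves. A regular curve with $\cos\theta\geq0$ is simple. Hence $\cos\theta<0$ somewhere on this surface, and the nearby waves in $\cC$ overhang.
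\end{proof}

\begin{rem}\label{R:open}
Two questions remain open. For long waves we have not shown that the continuum in Theorem \ref{MT2} must approach the bed or self-contact, that is, that alternatives (a) and (d) can be omitted. Also, when a higher mode is singular together with the first, our argument gives waves of period $2\pi/k$ but does not show that this period is minimal.
\end{rem}

\end{document}
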